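\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}
\newcommand{\subs}[1]{\par\medskip\noindent\textbf{\emph{#1}}--- }
\newenvironment{proof}{\par\noindent\emph{Proof.}\quad}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{\textbf{A short proof of the monodromy and holomorphy conjectures for surfaces that are general for a toric idealistic cluster}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\emph{\textbf{Abstract.---} Lemahieu and Veys proved the monodromy conjecture and the holomorphy conjecture for the surfaces in the title. We deduce both results from one formula. It writes the topological zeta function, twisted or not, as a sum over the lattice triangles of the Newton boundary, in which each triangle carries a single candidate pole. When the expected eigenvalue is missing, the terms carrying that candidate vanish or cancel in pairs. The proof needs no classification of clusters or of configurations of facets, and it treats poles of all orders at once.}}

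\sect{Contents}
\noindent 1. Introduction\\
2. Toric clusters and lattice triangles\\
3. The invariants in the conjectures\\
4. Computation of the topological zeta function\\
5. Analysis of the eigenvalues\\
6. The monodromy conjecture and the holomorphy conjecture\\
7. Components with $\chi(E_j^\circ)>0$

\sect{1. Introduction}

Igusa predicted that the poles of the $p$-adic zeta function of a polynomial $f$ are governed by the monodromy of $f$. Denef and Loeser \cite{DL} carried this prediction over to their topological zeta function $Z_{top,f}$. That function is the first member of a family $Z^{(r)}_{top,f}$, $r\ge1$, and the other members are the subject of a conjecture that goes back to Denef \cite{De}.

\medskip\noindent\textbf{Monodromy conjecture.} For each pole $s_0$ of $Z_{top,f}$, the number $e^{2\pi is_0}$ occurs as a monodromy eigenvalue of $f$ somewhere on $\{f=0\}$.

\medskip\noindent\textbf{Holomorphy conjecture.} The function $Z^{(r)}_{top,f}$ can have a pole only if some monodromy eigenvalue of $f$ has order divisible by $r$.

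\medskip
For curves these are theorems of Loeser \cite{Lo} and Veys \cite{Ve}. Lemahieu and Veys \cite{LV} proved both for surfaces that are general for a $3$-dimensional toric idealistic cluster. They classify the exceptional components with $\chi(E_j^\circ)\le0$ into eleven families, and then examine how members of these families can meet.

Later proofs cover all surfaces that are nondegenerate for their Newton polyhedron. Lemahieu and Van Proeyen \cite{LVP} obtained the monodromy conjecture by studying Varchenko's formula and the false poles of what they call $B_1$-facets. Bories and Veys \cite{BV} proved the $p$-adic version, one configuration of such facets at a time. Further proofs and extensions are due to Esterov, Lemahieu and Takeuchi \cite{ELT}, to Quek \cite{Qu}, who uses resolutions by stacks, and to Larson, Payne and Stapledon \cite{LPS}, who use local $h$-polynomials and a formal zeta function. The $p$-adic holomorphy conjecture was proved separately, with character sums, by Castryck, Ibadula and Lemahieu \cite{CIL}. Recently Esterov \cite{Es} treated the poles of order at least $n-1$ for arbitrary polynomials in $n$ variables.

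In the usual formulas, the candidate pole of a facet appears in the terms of all its edges and vertices, together with the candidate poles of the neighbouring facets. This is what makes false poles laborious to remove. In this article we separate the candidate poles from the start. After the preliminaries of Sections 2 and 3, we show in Section 4 that
\[
(s+1)\,Z_{top,f}(s)=1-s\lim_{w\to(1,1,1)}\ \sum_{T=ABC}
\frac{(\alpha_A^{-1}-1)(\alpha_B^{-1}-1)(\alpha_C^{-1}-1)}{|\det(A,B,C)|\,(s+\alpha_A+\alpha_B+\alpha_C)},
\]
with a similar formula for $r>1$. Here $T$ runs through a triangulation of the Newton boundary that uses all lattice points, and $w=\alpha_AA+\alpha_BB+\alpha_CC$. In Section 5, a count shows that a missing eigenvalue forces one of the $\alpha$'s of each relevant triangle to tend to $1$. In Section 6 we take the limit and obtain the following statement, which contains both conjectures.

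\medskip\noindent\textbf{Theorem.} Let $f$ be general for a $3$-dimensional toric idealistic cluster, and let $s_0$ be a pole of $Z^{(r)}_{top,f}$. Let $d$ be the least common multiple of $r$ and the denominator of $s_0$. Then every root of unity of order $d$ is a monodromy eigenvalue of $f$ at the origin.

\medskip
Section 7 recovers the remaining theorem announced in \cite{LV}: a component with $\chi(E_j^\circ)>0$ gives the eigenvalue $e^{-2\pi i\nu_j/N_j}$. It is not needed for the conjectures.

Besides basic algebraic and toric geometry, we use only A'Campo's formula and the Euler characteristic of a generic hypersurface in a torus. Several ideas are borrowed. Grouping Varchenko's formula by triangles, and the role of the $B_1$ shape, come from \cite{LVP}, which is the closest earlier work; see also \cite{CIL,ELT,LPS}. Section 5 is the form that this argument takes for triangles of minimal area. Lemma \ref{add} is a classical fact of convex geometry \cite{Br,Ba}. The coordinates of $(1,1,1)$ with respect to a simplicial facet already appear in the residue formula of \cite{DNS}. Our contribution is Proposition \ref{formula} and its use in Section 6. Unlike the papers on nondegenerate surfaces, we do not treat non-isolated singularities, nor $p$-adic or motivic zeta functions.

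\sect{2. Toric clusters and lattice triangles}

\subs{2.1. Clusters.}
Let $\pi:X\to\C^3$ be a composition of blowing-ups in torus-fixed points $Q_1=0,Q_2,\dots,Q_n$. Let $E_j$ and $E_j^*$ be the strict and the total transform in $X$ of the divisor created by $Q_j$. A \emph{toric cluster} consists of these points together with weights $m_j\in\Z_{\ge0}$. Put
\[ D=\sum_j m_jE_j^*=\sum_j N_jE_j. \]
The cluster is \emph{idealistic} if $I\mathcal O_X=\mathcal O_X(-D)$ for an ideal $I$ that is primary for the maximal ideal of the origin.

We call $f$ \emph{general} for the cluster if, near $\pi^{-1}(0)$, we have $\operatorname{div}(f\circ\pi)=D+E_0$, where the strict transform $E_0$ is smooth and has normal crossings with $E_1,\dots,E_n$. By Bertini's theorem this holds for the general elements of $I$, which are the functions studied in \cite{LV}. Such an $f$ has at most an isolated singularity at $0$.

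\subs{2.2. The fan and the polyhedron.}
The fan $\Sigma$ of $X$ is obtained from the positive octant by repeatedly dividing some $\cone(a,b,c)$ into three cones around $a+b+c$. It is regular, and a $2$-dimensional cone is never divided. Its rays are generated by the basis vectors $e_1,e_2,e_3$ and by vectors $u_1,\dots,u_n\in\Z_{>0}^3$, where $u_j$ corresponds to $E_j$.

We may replace $I$ by the larger ideal $\pi_*\mathcal O_X(-D)$, which is monomial. Its Newton polyhedron $\Gamma\subset\R^3_{\ge0}$ is the convex hull of the exponents of its monomials. It meets the three axes and does not contain $0$. For $u\in\R^3_{\ge0}$ put $h(u)=\min_{x\in\Gamma}\langle u,x\rangle$. Since $I\mathcal O_X=\mathcal O_X(-D)$, the function $h$ is linear on each cone of $\Sigma$, with $h(u_j)=N_j$ and $h(e_k)=0$.

\subs{2.3. Triangles.}
Triangulate each compact facet of $\Gamma$, using all of its lattice points as vertices. The words \emph{vertex}, \emph{edge}, \emph{triangle} and \emph{simplex} will refer to this triangulation. In sums and products we identify a simplex with its set of vertices.

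The cones over the triangles $T$ subdivide the octant, and the sets $[1,\infty)\cdot T$ subdivide $\Gamma$. A \emph{boundary edge} is an edge contained in a coordinate plane. It lies in one triangle, and every other edge lies in two. A \emph{corner} is a vertex on a coordinate axis.

For a simplex $\sigma$, consider the integral linear forms that are constant on $\sigma$. Their values on $\sigma$ form a group $N(\sigma)\Z$ with $N(\sigma)>0$. We also put $N(\emptyset)=1$. Clearly $N(\sigma)$ divides $N(\tau)$ if $\sigma\subset\tau$, and for a vertex $A$ the number $N(A)$ is the greatest common divisor of its coordinates.

A triangle $T=ABC$ contains no lattice points but its vertices, so $B-A$ and $C-A$ are the first two vectors of a basis of $\Z^3$. If $A$ has coordinates $(p,q,t)$ in that basis, then $N(AB)=\gcd(q,t)$, $N(AC)=\gcd(p,t)$ and $N(T)=|t|$. Hence
\begin{equation}\label{gcd}
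N(T)=|\det(A,B,C)|,\qquad N(A)=\gcd\bigl(N(AB),N(AC)\bigr).
\end{equation}

\sect{3. The invariants in the conjectures}

Write $\one=(1,1,1)$. The numerical data of $E_j$ are $N_j$ and $\nu_j=\langle u_j,\one\rangle$ for $j\ge1$, and $N_0=\nu_0=1$. For $S\subset\{0,\dots,n\}$ put $E_S=\bigcap_{j\in S}E_j$ and $E_S^\circ=E_S\setminus\bigcup_{j\notin S}E_j$.

\subs{3.1. Monodromy.}
The Milnor fibre of $f$ at $0$ has cohomology only in degrees $0$ and $2$. The monodromy has the eigenvalue $1$ on $H^0$. By A'Campo's formula \cite{AC}, its characteristic polynomial on $H^2$ is $(t-1)^{-1}\prod_{j\ge1}(t^{N_j}-1)^{\chi(E_j^\circ)}$. Thus each root of unity of order $d>1$ has multiplicity
\begin{equation}\label{acampo}
\mu_d=\sum_{j\ge1,\ d\mid N_j}\chi(E_j^\circ).
\end{equation}

\subs{3.2. Topological zeta functions.}
For $r\ge1$ one defines
\[
Z^{(r)}_{top,f}(s)=\sum_{S:\ r\mid N_j\ \forall j\in S}\chi\bigl(E_S^\circ\cap\pi^{-1}(0)\bigr)\prod_{j\in S}\frac1{N_js+\nu_j},
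\qquad Z_{top,f}=Z^{(1)}_{top,f}.
\]

\subs{3.3. Reduction to generic coefficients.}
These invariants depend only on the cluster. Indeed, for $\emptyset\ne S\subset\{1,\dots,n\}$, the intersection $E_0\cap E_S$ is a smooth divisor of class $-D|_{E_S}$ on the smooth projective variety $E_S$. This class determines its Euler characteristic, by adjunction on a surface and by the degree on a curve. Inclusion and exclusion then determine all $\chi(E_S^\circ\cap\pi^{-1}(0))$.

We may therefore assume that $f$ is a generic linear combination of monomials generating $I$.

\sect{4. Computation of the topological zeta function}

\subs{4.1. Summing over orbits.}
We first derive the formulas of Varchenko \cite{Va} and of Denef and Loeser \cite{DL} in the form that we need.

The fibre $\pi^{-1}(0)$ is the disjoint union of the orbits $O_\gamma\cong(\C^*)^k$, $k=3-\dim\gamma$, where $\gamma$ runs through the cones of $\Sigma$ that contain some $u_j$. The orbit $O_\gamma$ lies in $E_j$ if $u_j\in\gamma$, and is disjoint from $E_j$ otherwise. Let $F_\gamma$ be the compact face of $\Gamma$ on which all $u\in\gamma$ are minimal. We say that a simplex $\sigma$ and such a cone $\gamma$ are \emph{dual} if $\sigma\subset F_\gamma$ and $\dim\sigma=k$.

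In $O_\gamma$, the surface $E_0$ is cut out by a generic Laurent polynomial whose Newton polytope is a translate of $F_\gamma$. The complement of such a hypersurface has Euler characteristic $(-1)^kk!\operatorname{vol}_k(F_\gamma)$, where $\operatorname{vol}_k$ is the $k$-dimensional lattice volume \cite{Ko,Kh}. Each of our $k$-simplices has volume $1/k!$, so
\begin{equation}\label{orbit}
\chi(O_\gamma\setminus E_0)=\sum_{\sigma\text{ dual to }\gamma}(-1)^{\dim\sigma}.
\end{equation}

Now fix a simplex $\sigma\neq\emptyset$. Let $L_\sigma$ be the space of linear forms that are constant on $\sigma$, and put
\[ C_\sigma=\{u\in\R^3_{\ge0}\mid\langle u,a\rangle=h(u)\text{ for all }a\in\sigma\}\subset L_\sigma. \]
This is a union of cones of $\Sigma$, and the cones dual to $\sigma$ are those among them that span $L_\sigma$. The generators of a dual cone $\gamma$ form a basis of $L_\sigma\cap\Z^3$. Hence
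\begin{equation}\label{dual}
N(\sigma)=\gcd\{N_j\mid u_j\in\gamma\}.
\end{equation}

We say that $\sigma$ \emph{belongs to} $E_j$ if it is dual to a cone generated by $u_j$ and zero, one or two of the $e_k$. Then $N(\sigma)=N_j$, and $\sigma$ is respectively a triangle, a boundary edge or a corner. Conversely, a simplex of one of these three kinds belongs to exactly one $E_j$. Indeed, $C_\sigma$ then spans $L_\sigma$, the $e_k$ that vanish on $\sigma$ generate a facet of $C_\sigma$, and exactly one dual cone contains that facet. By (\ref{orbit}),
\begin{equation}\label{chi}
\chi(E_j^\circ)=\sum_{\sigma\text{ belongs to }E_j}(-1)^{\dim\sigma}.
\end{equation}

For the zeta functions we introduce an extra variable $w\in\R^3$. Let $v$ be a vertex of $\sigma$ and put
\begin{equation}\label{J}
J_\sigma(s,w)=\sum_{\gamma\text{ dual to }\sigma}\ \prod_{u}\frac1{h(u)s+\langle u,w\rangle}
=\int_{C_\sigma}e^{-\langle u,\,sv+w\rangle}\,du.
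\end{equation}
The product runs over the generators of $\gamma$. The integral is taken for $s>0$ and $w\in\R^3_{>0}$, with the lattice measure on $L_\sigma$. Note that the rational function $J_\sigma$ can be evaluated at $w=\one$.

If $r>1$, the points of $E_0$ do not contribute to $Z^{(r)}_{top,f}$. If $r=1$, the orbit $O_\gamma$ contributes the product in (\ref{J}) at $w=\one$, multiplied by
\[ \chi(O_\gamma\setminus E_0)+\frac{\chi(O_\gamma\cap E_0)}{s+1}=\frac{\chi(O_\gamma)+s\,\chi(O_\gamma\setminus E_0)}{s+1}. \]
Here $\chi(O_\gamma)=0$ unless $O_\gamma$ is a point. So (\ref{orbit}) and (\ref{dual}) give
\begin{align}
Z^{(r)}_{top,f}(s)&=\sum_{\sigma\ne\emptyset,\ r\mid N(\sigma)}(-1)^{\dim\sigma}J_\sigma(s,\one)\qquad(r>1),\label{Zr}\\
(s+1)Z_{top,f}(s)&=\sum_{\dim\sigma=0}J_\sigma(s,\one)+s\sum_{\sigma\ne\emptyset}(-1)^{\dim\sigma}J_\sigma(s,\one).\label{Z1}
\end{align}

\subs{4.2. Summing over triangles.}
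Instead of subdividing $C_\sigma$, we will subdivide its dual. Let $V$ be an $m$-dimensional real vector space with a lattice, and let $K\subset V$ be an $m$-dimensional convex polyhedral cone, possibly containing lines. For $x$ in the interior of $K$ put
\[ \Phi_K(x)=\int_{K^\vee}e^{-\langle u,x\rangle}\,du, \]
where $K^\vee\subset V^*$ is the dual cone and the measure on $V^*$ is normalised by the dual lattice. Triangulating $K^\vee$ shows that $\Phi_K$ is a rational function. If $K$ is generated by a basis $g_1,\dots,g_m$ of $V$, then
\begin{equation}\label{simplicial}
\Phi_K(x_1g_1+\dots+x_mg_m)=\frac1{|\det(g_1,\dots,g_m)|\,x_1\cdots x_m}.
\end{equation}
The next lemma is well known \cite{Br,Ba}. We include its short proof.

\begin{lemma}\label{add}
If $K$ is the union of finitely many $m$-dimensional convex polyhedral cones $K_l$ with disjoint interiors, then $\Phi_K=\sum_l\Phi_{K_l}$ as rational functions.
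\end{lemma}
\begin{proof}
Cutting successively by all facet hyperplanes of the $K_l$ turns $K$ and the family $(K_l)$ into the same family of cones. So it is enough to treat one cut of $K$ into two $m$-dimensional cones $K_\pm=K\cap\{\pm\ell\ge0\}$. Then $K_\pm^\vee=K^\vee\pm\R_{\ge0}\ell$, and neither $\ell$ nor $-\ell$ lies in $K^\vee$. The lines $y$ parallel to $\ell$ that meet $K^\vee$ therefore meet it in bounded segments $[a(y),b(y)]$, with $b(y)-a(y)\in\R_{\ge0}\ell$.

As $a$ and $b$ are piecewise linear, $\Psi_a=\int e^{-\langle a(y),x\rangle}dy$ and $\Psi_b=\int e^{-\langle b(y),x\rangle}dy$ are rational functions of $x$. Integrating first along the lines, we find
\[ \Phi_K=\frac{\Psi_a-\Psi_b}{\ell(x)},\qquad\Phi_{K_+}=\frac{\Psi_a}{\ell(x)},\qquad\Phi_{K_-}=-\frac{\Psi_b}{\ell(x)}. \]
Each equality holds on a nonempty open set, and hence identically.
\end{proof}

For a triangle $T=ABC$, define linear forms $\alpha_A,\alpha_B,\alpha_C$ in $w$ by
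\[ w=\alpha_AA+\alpha_BB+\alpha_CC. \]
They depend on $T$. Let $q_T$ be the value of their sum at $w=\one$. If $T$ belongs to $E_j$, then applying $u_j$ gives $q_T=\nu_j/N_j$. In particular $N(T)q_T\in\Z$. For a fixed $r\ge1$ we put
\[
R_T(s,w)=\frac{\sum_{\sigma\subset T,\ r\mid N(\sigma)}\ \prod_{a\in\sigma}(-\alpha_a)}{N(T)\,\alpha_A\alpha_B\alpha_C\,(s+\alpha_A+\alpha_B+\alpha_C)},
\qquad W_r=\sum_TR_T.
\]
The set $\sigma=\emptyset$ is allowed in the numerator. It occurs only for $r=1$, and then the numerator is $(1-\alpha_A)(1-\alpha_B)(1-\alpha_C)$.

\begin{proposition}\label{formula}
The rational function $W_r$ can be evaluated at $w=\one$, and
\[ Z_{top,f}(s)=\frac{1-s\,W_1(s,\one)}{s+1},\qquad Z^{(r)}_{top,f}(s)=-W_r(s,\one)\quad\text{for }r>1. \]
\end{proposition}
\begin{proof}
Let $\sigma$ be a simplex, $v$ one of its vertices and $p$ a point of its relative interior. Let $V$ be the quotient of $\R^3$ by the span of the vectors $a-v$, $a\in\sigma$, with the image of $\Z^3$ as its lattice. Let $K\subset V$ be the image of $\R_{\ge0}(\Gamma-p)$. Then $V^*=L_\sigma$ and $K^\vee=C_\sigma$, so $J_\sigma=\Phi_K(sv+w)$.

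Near $p$, the polyhedron $\Gamma$ is subdivided by the sets $[1,\infty)\cdot T$ with $T\supset\sigma$. Hence $K$ is subdivided by the cones generated by $v$ and the vectors $a-v$, $a\in T\setminus\sigma$. By Section 2.3 these generators have determinant $\pm N(T)$ in $V$. In $V$ we also have
\[ sv+w=\Bigl(s+\sum_{a\in T}\alpha_a\Bigr)v+\sum_{a\in T\setminus\sigma}\alpha_a\,(a-v). \]
Lemma \ref{add} and (\ref{simplicial}) now give
\[ J_\sigma(s,w)=\sum_{T=ABC\supset\sigma}\frac{\prod_{a\in\sigma}\alpha_a}{N(T)\,\alpha_A\alpha_B\alpha_C\,(s+\alpha_A+\alpha_B+\alpha_C)}. \]

Substitute this in the right-hand sides of (\ref{Zr}) and (\ref{Z1}), with $w$ in place of $\one$. The first becomes $-W_r$. In the second, the numerator of the term of $T$ is
\[ (s+\alpha_A+\alpha_B+\alpha_C)-s(1-\alpha_A)(1-\alpha_B)(1-\alpha_C). \]
So the second becomes $\sum_T(N(T)\alpha_A\alpha_B\alpha_C)^{-1}-sW_1$. The sum over $T$ equals $(w_1w_2w_3)^{-1}$, by Lemma \ref{add} applied to the octant. Now put $w=\one$.
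\end{proof}

\noindent\textbf{Example.} The ideal $(x^2,y,z)^2$ corresponds to a cluster of two points with weights $(2,2)$. Divide its only compact facet into four triangles by joining the midpoints $(2,1,0)$, $(2,0,1)$ and $(0,1,1)$ of the sides. At $w=\one$ no $\alpha$ vanishes, and each of the three outer triangles has an $\alpha$ equal to $1$. The middle triangle has $N(T)=4$ and $\alpha=(\frac14,\frac14,\frac34)$. Hence $W_1(s,\one)=3/(4s+5)$, and
\[ Z_{top,f}(s)=\frac{s+5}{(s+1)(4s+5)}. \]
The false candidate pole $-3/2$ of $E_1$ never enters the computation.\hfill$\square$

\sect{5. Analysis of the eigenvalues}

\begin{lemma}\label{count}
Let $d>1$ and suppose that $\mu_d=0$.
\begin{enumerate}
\item Every triangle $T$ with $d\mid N(T)$ has a boundary edge $\sigma$ with $d\mid N(\sigma)$.
\item Every corner $A$ with $d\mid N(A)$ lies in only one triangle, and that triangle contains no second corner with this property.
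\end{enumerate}
\end{lemma}
\begin{proof}
Call a triangle, boundary edge or corner $\sigma$ \emph{marked} if $d\mid N(\sigma)$. By (\ref{acampo}) and (\ref{chi}),
\[ \mu_d=\#\{\text{marked triangles}\}-\#\{\text{marked edges}\}+\#\{\text{marked corners}\}. \]
A marked edge lies in exactly one triangle, and that triangle is marked. Let $b_T$ be the number of marked edges of $T$. Two marked edges of $T$ lie in different coordinate planes, so their common vertex is a corner that lies in no other triangle. This corner is marked, by (\ref{gcd}). Call the corners that arise in this way \emph{enclosed}. Then
\[ \mu_d=\sum_{T\text{ marked}}\Bigl(1-b_T+\binom{b_T}2\Bigr)+\#\{\text{marked corners that are not enclosed}\}. \]
For $b_T=0,1,2,3$ the summand is $1,0,0,1$. So $\mu_d=0$ means that every marked triangle has $b_T\in\{1,2\}$ and that every marked corner is enclosed. Both assertions follow.
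\end{proof}

Following \cite{LVP}, we call $T=ABP$ a \emph{$B_1$-triangle}, with \emph{apex} $P$ and \emph{direction} $k$, if the $k$-th coordinates of its vertices are $A_k=B_k=0$ and $P_k=1$. In that case
\begin{equation}\label{B1}
\alpha_P=w_k,\qquad N(\sigma\cup\{P\})=N(\sigma)\quad\text{for all }\sigma\subset\{A,B\}.
\end{equation}
Indeed, $N(P)=1$. For $\sigma\ne\emptyset$, an integral form that is constant on $\sigma$ can be given the same value at $P$ by adding an integer multiple of $e_k$.

\begin{lemma}\label{apex}
Let $d>1$ and suppose that $\mu_d=0$. If $d\mid N(T)$ and $dq_T\in\Z$, then $T$ is a $B_1$-triangle.
\end{lemma}
\begin{proof}
By Lemma \ref{count} we can write $T=ABP$ with $A_k=B_k=0$ and $d\mid N(AB)$. Then $\alpha_P(\one)=1/P_k$. Since $B-A$ and $P-A$ are part of a basis of $\Z^3$, there is a $u\in\Z^3$ with $\langle u,B-A\rangle=0$ and $\langle u,P-A\rangle=1$. We get
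\[ \langle u,\one\rangle=q_T\langle u,A\rangle+1/P_k. \]
The number $\langle u,A\rangle$ is a multiple of $N(AB)$, and thus of $d$. So $1/P_k$ is an integer, and $P_k=1$.
\end{proof}

\sect{6. The monodromy conjecture and the holomorphy conjecture}

\begin{theorem}\label{main}
Let $f$ be general for a $3$-dimensional toric idealistic cluster, let $r\ge1$, and let $s_0$ be a pole of $Z^{(r)}_{top,f}$. Let $d$ be the least common multiple of $r$ and the denominator of $s_0$. Then every root of unity of order $d$ is a monodromy eigenvalue of $f$ at the origin.
\end{theorem}
\begin{proof}
As $1$ is always an eigenvalue, we may assume that $d>1$. In particular $s_0\ne-1$ if $r=1$. Suppose that $\mu_d=0$. By Proposition \ref{formula}, we obtain a contradiction if we show that $W_r(s,\one)$ has no pole at $s_0$.

Choose $\xi\in\R^3$ on which none of the forms $\alpha_a$ of any triangle vanishes, and put $w=\one+\varepsilon\xi$. Expand each $R_T$ as a Laurent series in $\varepsilon$ with coefficients in $\R(s)$. Then $W_r(s,\one)$ is the sum of the constant terms.

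Call $T$ \emph{critical} if $r\mid N(T)$ and $q_T=-s_0$. If $r\nmid N(T)$, then $R_T=0$. For every $T$, the coefficients of $R_T$ are polynomials in $1/(s+q_T)$. So only critical triangles can produce a pole at $s_0$. We will show that their constant terms add up to zero.

\smallskip
\emph{The term of a critical triangle.} Let $T$ be critical. Since $N(T)q_T\in\Z$, we have $d\mid N(T)$, so $T$ is a $B_1$-triangle by Lemma \ref{apex}. Fix an apex and a direction for each critical triangle. Say that $T=ABP$ has apex $P$ and direction $k$.

Put $\delta_\sigma=1$ if $r\mid N(\sigma)$, and $\delta_\sigma=0$ otherwise. By (\ref{B1}), the numerator of $R_T$ is
\[ (1-w_k)(\delta_\emptyset-\delta_A\alpha_A-\delta_B\alpha_B+\alpha_A\alpha_B). \]
Therefore
\[
R_T=\frac{w_k^{-1}-1}{N(T)(s+\alpha_A+\alpha_B+\alpha_P)}\Bigl(1+\frac{c_A}{\alpha_B}+\frac{c_B}{\alpha_A}\Bigr),
\qquad
c_a=\begin{cases}\dfrac1{\alpha_A+\alpha_B}-1&\text{if }r=1,\\[2mm]-\delta_a&\text{if }r>1.\end{cases}
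\]
As $\varepsilon\to0$, the sum $\alpha_A+\alpha_B$ tends to $-s_0-1$, which is nonzero if $r=1$. So $c_a$ has a finite limit $\kappa_a$, which depends on the vertex $a$ but not on $T$. Since $w_k^{-1}-1=-\varepsilon\xi_k+O(\varepsilon^2)$, we find
\[ \lim_{\varepsilon\to0}R_T=\frac{\rho(T,AP)+\rho(T,BP)}{s-s_0}, \]
where
\[
\rho(T,AP)=\begin{cases}-\dfrac{\xi_k\,\kappa_A}{N(T)\,\alpha_B(\xi)}&\text{if }\alpha_B(\one)=0,\\[2mm]0&\text{otherwise,}\end{cases}
\]
and $\rho(T,BP)$ is obtained by exchanging $A$ and $B$.

\smallskip
\emph{Cancellation across an edge.} Suppose that $\rho(T,AP)\ne0$. Then $\kappa_A\neq0$, so $r\mid N(A)$. Moreover $\alpha_B(\one)=0$, which means that
\begin{equation}\label{line}
\one=P-(s_0+1)A.
\end{equation}
Hence $s_0A\in\Z^3$, and so $d\mid N(A)$.

By (\ref{line}), the edge $AP$ lies in no coordinate plane, so it lies in a second triangle $T'=ACP$. We have $r\mid N(T')$ because $A\in T'$, and $q_{T'}=-s_0$ by (\ref{line}). Thus $T'$ is critical. Its apex is not $C$, because $\alpha_C(\one)=0$ by (\ref{line}). It is not $A$ either, because $N(A)\ne1$. So it is $P$. The direction of $T'$ is $k$: otherwise two coordinates of $A$ would vanish, and $A$ would be a corner lying in two triangles, against Lemma \ref{count}.

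Finally, $B$ and $C$ lie on opposite sides of the plane spanned by $A$ and $P$. By Cramer's rule and (\ref{gcd}), the numbers $N(T)\alpha_B(\xi)$ and $N(T')\alpha_C(\xi)$ are then $\pm\det(A,P,\xi)$, with opposite signs. Hence
\[ \rho(T',AP)=-\rho(T,AP). \]
The nonzero numbers $\rho$ thus cancel in pairs, one pair for each edge involved, and the constant terms of the critical triangles add up to zero.
\end{proof}

\begin{corollary}[Lemahieu--Veys]
The monodromy conjecture and the holomorphy conjecture hold for every $f$ that is general for a $3$-dimensional toric idealistic cluster.
\end{corollary}
\begin{proof}
For $r=1$, the number $e^{2\pi is_0}$ has order $d$. For arbitrary $r$, a pole of $Z^{(r)}_{top,f}$ gives an eigenvalue whose order $d$ is a multiple of $r$.
\end{proof}

\sect{7. Components with $\chi(E_j^\circ)>0$}

In \cite{LV} the resolution is obtained by blowing up the base points of $I$, so that all weights are positive. This plays a role only in the present section.

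\begin{theorem}[Lemahieu--Veys]
If $m_j>0$ and $\chi(E_j^\circ)>0$, then $e^{-2\pi i\nu_j/N_j}$ is a monodromy eigenvalue of $f$ at the origin.
\end{theorem}
\begin{proof}
Let $d$ be the denominator of $\nu_j/N_j$. We suppose that $d>1$ and $\mu_d=0$, and deduce from (\ref{chi}) that $\chi(E_j^\circ)\le0$. Let $F$ be the face of $\Gamma$ on which $u_j$ is minimal. Since $m_j>0$, the surface $E_0$ meets $E_j$. So $F$ is not a point, by the description of $E_0\cap O_\gamma$ in Section 4.1.

We first show that every triangle $T\subset F$ has an edge that belongs to $E_j$. By Lemma \ref{apex} and (\ref{B1}), it has an edge $\sigma\subset\{x_k=0\}$ with $N(\sigma)=N_j$. Say that $\sigma$ belongs to $E_l$. Then $u_l\in C_\sigma=\cone(u_j,e_k)$ and $N_l=N_j$, so $u_l=u_j+te_k$ with $t\in\Z_{\ge0}$. The cone generated by $u_l$ and $e_k$ was created by dividing some $\cone(a,b,e_k)$ with $u_l=a+b+e_k$, and $\cone(a,b)$ is still in $\Sigma$. If $t\ge1$, then $a+b\in C_\sigma$. As $C_\sigma$ is a union of cones of $\Sigma$, it then contains the independent vectors $a,b,e_k$. This is impossible, because $\dim C_\sigma=2$. So $l=j$.

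Next let $A$ be a corner that belongs to $E_j$, say dual to $\cone(u_j,e_k,e_{k'})$. By Lemma \ref{count}, it lies in only one triangle $T_A$, and different such corners have different triangles. The only edges at $A$ are thus two boundary edges of $T_A$, in the planes $x_k=0$ and $x_{k'}=0$. Each of them belongs to $E_j$ as soon as it lies in $F$. At least one of them lies in $F$, and both do if $F$ is a facet.

If $F$ is a segment, then (\ref{chi}) counts no triangles, and at least as many edges as corners. If $F$ is a facet, then each triangle of $F$, together with its edges and corners, contributes at most $1-1$ or $1-2+1$ to (\ref{chi}). In both cases $\chi(E_j^\circ)\le0$.
\end{proof}

\end{document}
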